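\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the first sign change of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every primitive cusp form of weight $k$ for $\Gamma_0(N)$ has a negative Hecke eigenvalue at some integer $n\ll (k^2N)^{0.2534}$ coprime to $N$. The exponent was $9/20$ in the work of Kowalski, Lau, Soundararajan and Wu, and $3/8$ in that of Matom\"aki. The main step is a power saving in sums of Hecke eigenvalues of length $(k^2N)^{3/8+\eps}$, valid when the eigenvalues at primes near $(k^2N)^{1/8}$ are not too small.
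\end{abstract}

\maketitle

\section{Introduction}

The Hecke eigenvalues of a cusp form with trivial character are real, and they change sign infinitely often. Locating the first change is the counterpart for modular forms of the problem of the least quadratic non-residue. In both problems the classical bounds are obtained in two steps. One shows that sums of the coefficients cancel beyond a certain length, and one then uses multiplicativity to find a negative coefficient well before that length. In this paper we improve both steps.

Let $f$ be a primitive cusp form of even weight $k\ge2$ for $\Gamma_0(N)$, where $N\ge1$ is arbitrary, and put $Q=k^2N$. Its Hecke eigenvalues $\lambda_f(n)$ are normalized so that Deligne's bound reads $|\lambda_f(n)|\le\tau(n)$. For a smooth function $V$ supported in $[1,2]$ we write
$$
S_V(x)=\sum_{n\ge1}\lambda_f(n)V(n/x).
$$
We also put $u_+=\max(u,0)$ and $\nu(q)=q\prod_{p\mid q}(1+1/p)$. Implied constants may depend on $\eps$ wherever it appears.

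\subsection{The first sign change}

Let $n_f$ be the least $n$ with $(n,N)=1$ and $\lambda_f(n)<0$. Iwaniec, Kohnen and Sengupta \cite{IKS} proved that $n_f\ll Q^{29/60}$. Kowalski, Lau, Soundararajan and Wu \cite{KLSW} lowered the exponent to $9/20$, and Matom\"aki \cite{Ma} lowered it to $3/8$. This is still quoted as the record by Lamzouri \cite{La}, who shows that $n_f\ge(\log k)^{1-o(1)}$ for many forms of level one.

A subconvexity exponent $\eta$ for $L(s,f)$ turns Matom\"aki's exponent into $3\eta/2$. Yang \cite{Ya}, extending work of Blomer and Khan \cite{BK}, has obtained $\eta=\frac14-\frac{1-2\theta}{24}+\eps$ for all $k$ and $N$, where $\theta=7/64$ is the exponent of Kim and Sarnak. Together these results give $0.326\ldots$, and they would give $5/16+\eps$ under the Ramanujan conjecture. We prove the following.

\begin{theorem}\label{th1}
For every primitive cusp form $f$ of even weight $k\ge2$ for $\Gamma_0(N)$ we have
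$$
n_f\ll (k^2N)^{0.2534},
$$
with an absolute implied constant.
\end{theorem}

\subsection{Short sums of Hecke eigenvalues}

The convexity bound gives cancellation in $S_V(x)$ for $x>Q^{1/2+\eps}$, and Yang's bound gives it for $x>Q^{0.435}$. A form with a late sign change has large eigenvalues at small primes, and for such forms we can go further. Let $\mathcal P$ be the set of primes $p\nmid N$ with $\frac12Q^{1/8}<p\le Q^{1/8}$.

\begin{theorem}\label{th2}
Suppose that
\begin{equation}\label{hyp}
\sum_{p\in\mathcal P}|\lambda_f(p)|\ge \frac{Q^{1/8}}{\log Q}.
\end{equation}
Then for $0<x\le Q^{1/2}$ we have
$$
S_V(x)\ll_{V,\eps}x^{3/4}Q^{3/32+\eps}.
$$
\end{theorem}

This saves a power as soon as $x>Q^{3/8+\eps}$. The same range would follow from the Burgess exponent $\eta=3/16$, which is not known for general level.

\subsection{Methods, earlier work and open problems}

Theorem~\ref{th2} comes from an amplified fourth moment. The use of a hypothesis like \eqref{hyp} to get an efficient amplifier goes back to Duke, Friedlander and Iwaniec \cite{DFI}. We treat the moment by the period method of Michel and Venkatesh \cite{MV}, also used in \cite{Ya}, but we replace the Eisenstein series by bounded functions, so that no regularization is needed. The weight is handled by an analytic newvector in the sense of Jana and Nelson \cite{JN}. As in \cite{BM}, a mean value estimate takes the place of the Ramanujan conjecture. Here it must be paired with a sixth moment on average over the level, which we bound by the level switching of Deshouillers and Iwaniec \cite{DI} (see also \cite{BCL}).

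The deduction of Theorem~\ref{th1} starts from the lower bounds for $\lambda_f(p)$ noticed in \cite[\S2]{KLSW} and exploited in \cite{Ma}, and from integral equations of the kind studied in \cite{GS}. The gain is that the normalized sum of the $\lambda_f(n)$ vanishes on a whole interval, so that its derivative vanishes too. For characters, the persistence of cancellation has been used by Heath-Brown and by Li (see \cite{Li}).

One expects that $n_f\ll Q^\eps$, and we do not prove this. The analogue for characters follows from the zero-free half-plane of \cite{OA}, but we know of no such region for a general $L(s,f)$. A numerical calculation, which we have not made rigorous, suggests that the best exponent obtainable from Theorem~\ref{th2} by the method of Section~\ref{sec2} is about $0.2506$.

\section{Proof of Theorem \ref{th1}}\label{sec2}

In this section we fix $V\ge0$, not identically zero, and we put $U=1.48$.

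\begin{proposition}\label{pr1}
Let $\delta>0$ and $y\ge Q^\delta$, and suppose that
\begin{equation}\label{canc}
|S_V(x)|\le x^{3/4}y^{U/4-\delta}\qquad(0<x\le y^{3/2}).
\end{equation}
Then $n_f\le y$, provided $Q$ is large enough in terms of $\delta$.
\end{proposition}

Theorem~\ref{th1} follows. Indeed, let $Q$ be large and $y=Q^{0.2534}$, and suppose that $n_f>y$. For $p\in\mathcal P$ we have $p^2\le y$, so $\lambda_f(p)\ge0$ and $\lambda_f(p)^2=1+\lambda_f(p^2)\ge1$. Since $|\mathcal P|\sim4Q^{1/8}/\log Q$, the hypothesis \eqref{hyp} holds. As $0.2534\,U>3/8$, Theorem~\ref{th2} gives \eqref{canc} with an absolute $\delta>0$. This contradicts Proposition~\ref{pr1}.

To prove the proposition we need some notation. Put
$$
w_0(t)=2-2\cos\frac{\pi}{m+1}\qquad\Bigl(\frac1{m+1}<t\le\frac1m,\quad m\ge2\Bigr),
$$
and $w_0(t)=2$ for $t>1/2$. Then $w_0(t)\le\pi^2t^2$ for all $t$, and $w_0(t)\le3t$ for $t\le1/2$. All measures below are restricted to $[0,2]$, and $\exp(\m)=\delta_0+\m+\frac12\m*\m+\cdots$, where $\delta_t$ is the Dirac mass at $t$. Let $\m_0=w_0(t)\,dt/t$ and
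$$
\sigma_0(u)=\int(u-t)_+\,d\exp(-\m_0)(t),
$$
so that $\sigma_0'(0)=1$ on the right. For $u\ge0$ we define
\begin{align*}
K(u)&=\sigma_0(u)-\tfrac25\sigma_0'(u),& J(u)&=\int_0^{(u-1)_+}\frac{|K(v)|}{u-v}\,dv,\\
\psi(u)&=(\tfrac25-u)_+,& E(u)&=\int_0^1w_0(t)\psi(u-t)\,dt,
\end{align*}
all four functions being zero for $u<0$.

\begin{lemma}\label{lmpos}
For $0\le u\le U$ we have $K(u)-2J(u)+(U-u)\psi(u)-E(u)>0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr1}]
Suppose there is a sequence of pairs $(f,y)$ with $Q\to\infty$ that satisfy the hypotheses and have $n_f>y$. For $p\nmid N$ write $\lambda_f(p)=2\cos\vartheta_p$ with $0\le\vartheta_p\le\pi$, and put $t_n=\log n/\log y$. If $p^m\le y$, then $\lambda_f(p^j)=\sin((j+1)\vartheta_p)/\sin\vartheta_p$ is non-negative for all $j\le m$, which forces $\vartheta_p\le\pi/(m+1)$. Hence $2-\lambda_f(p)\le w_0(t_p)$ for $p\le y$. By Mertens' theorem, along a subsequence the measures
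$$
\sum_{p\nmid N}\frac{2-\lambda_f(p)}p\,\delta_{t_p}
$$
converge weakly to a measure $\m=w(t)\,dt/t$, where $0\le w\le4$ everywhere and $w\le w_0$ on $(0,1]$.

Let $b$ be the multiplicative function supported on squarefree integers coprime to $N$ with $b(p)=\lambda_f(p)-2$. Since $b(p)\ll t_p^2$, we have $\sum_{d\le y^2}|b(d)|/d\ll1$ and $\sum_pb(p)^2/p^2\to0$. It follows that $\sum_db(d)d^{-1}\delta_{t_d}$ tends weakly to $\exp(-\m)$. Now $\sum_n\tau(n)V(n/z)=z\log z\int V+O(z)$ for $z\ge1/2$. So for $x=y^u$, with $0<u\le3/2$ fixed,
\begin{equation}\label{lim}
\frac1{x\log y}\sum_n(b*\tau)(n)V\Bigl(\frac nx\Bigr)\longrightarrow\sigma(u)\int V,
\end{equation}
where $\sigma(u)=\int(u-t)_+\,d\exp(-\m)(t)$. On the other hand $b*\tau=\lambda_f*g$, where $g$ is multiplicative, $g(p)=0$ for $p\nmid N$, and $g(p^j)\ll j$ for all $p$ and $j\ge1$. Thus $\sum_d|g(d)|d^{-3/4}\ll N^\eps$, and by \eqref{canc} the sum in \eqref{lim} is $O(x)$ for $U\le u\le3/2$. So $\sigma$ vanishes on this interval. As $\exp(-\m)$ has no atom away from $0$, the derivative $\sigma'$ is continuous, and
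$$
\sigma(U)=\sigma'(U)=0.
$$

Write $\m_0-\m=\m_1+\m_2$, with $\m_1$ carried by $[0,1]$ and $\m_2$ by $(1,2]$. Then $0\le\m_1\le\m_0$ and $|\m_2|\le2\,dt/t$. The measure $\n=\exp(\m_1)$ is positive, and $\exp(-\m)=\exp(-\m_0)*(\delta_0+\m_2)*\n$. Therefore
$$
0=\sigma(U)-\tfrac25\sigma'(U)\ge\int\bigl(K(U-v)-2J(U-v)\bigr)\,d\n(v).
$$
Multiplication by the variable is a derivation for convolution, so $v\,d\n(v)$ is the convolution of $t\,d\m_1(t)$ with $\n$. This gives
$$
0\ge\int\bigl(v\,\psi(U-v)-E(U-v)\bigr)\,d\n(v).
$$
Since $\n$ has an atom at $0$, the sum of the last two inequalities contradicts Lemma~\ref{lmpos}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmpos}]
\emph{Step 1: the equation for $\sigma_0$.} Put $\alpha=2-w_0$. Then $\alpha=\sum_{m\ge2}c_m{\bf 1}_{(0,1/m]}$ with $c_m=2\cos\frac\pi{m+1}-2\cos\frac\pi m>0$, and
$$
c_2=1,\qquad\sum_{m\ge3}c_m=1,\qquad0.243<\sum_{m\ge3}\frac{c_m}m<0.244.
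$$
The derivation property gives $u\sigma_0(u)=(\alpha*\sigma_0)(u)$. Differentiating,
\begin{equation}\label{dde}
u\sigma_0'(u)=\int_0^u(\alpha(t)-1)\sigma_0'(u-t)\,dt=\sigma_0(u)-\sum_mc_m\sigma_0\Bigl(u-\frac1m\Bigr),
\end{equation}
and hence
\begin{equation}\label{Kid}
K(u)=\Bigl(1-\frac2{5u}\Bigr)\sigma_0(u)+\frac2{5u}\sum_mc_m\sigma_0\Bigl(u-\frac1m\Bigr).
\end{equation}
Since $|\alpha-1|\le1$, \eqref{dde} shows that $|\sigma_0'(u)|$ is at most the mean of $|\sigma_0'|$ over $[0,u]$. This mean is therefore non-increasing, and $|\sigma_0'|\le1$.

Let $M(u)=\m_0([0,u])$. Summing the defining series gives
$$
0.362<M(0.3)<0.363,\qquad M(1/3)<0.43,\qquad M(1/2)<0.84.
$$
So for $u\le1/2$ the series $\sigma_0'(u)=\sum_j(-1)^j\m_0^{*j}([0,u])/j!$ has decreasing terms, and
\begin{equation}\label{alt}
0<1-M(u)\le\sigma_0'(u)\le1-M(u)+\pi^4u^4/48.
\end{equation}
By \eqref{dde} we have $u\sigma_0''(u)=-\sum_mc_m\sigma_0'(u-1/m)$ almost everywhere. Thus
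\begin{equation}\label{second}
-w_0(u)/u\le\sigma_0''(u)\le0\quad(0<u\le\tfrac12),\qquad\sigma_0''(u)\le2\quad(u>\tfrac12),
\end{equation}
where for $\frac12<u\le1$ we used that $\sigma_0'(u-\frac12)\ge0$.

\emph{Step 2: a table.} Let $h=1/20$ and $A_j=20\int_0^{1/2}\alpha(t)(1-|20t-j|)_+\,dt$. To within $10^{-5}$, the numbers $A_0,\dots,A_7$ are
\begin{gather*}
0.99801,\quad1.97304,\quad1.90804,\quad1.80776,\\
1.67892,\quad1.51612,\quad1.39120,\quad1.09205,
\end{gather*}
while $A_8=A_9=1$ and $A_{10}=\frac12$. Replacing $\sigma_0$ in $\alpha*\sigma_0$ by its linear interpolant on $h\Z$, we find for $n\ge2$ that
$$
(n-A_0)\sigma_0(nh)=\sum_{j=1}^{10}A_j\sigma_0((n-j)h)+e_n.
$$
By \eqref{second}, we have $0\le e_n\le\pi^2h^3n(n+1)/12$ for $n\le10$, and $e_n\ge-\frac h4\int\alpha\ge-0.0093$ for $n>10$. Since $8.9t^2\le w_0(t)\le\pi^2t^2$ for $t\le h$, \eqref{alt} gives $0.04979<\sigma_0(h)<0.04984$. The recurrence has positive coefficients, and running it yields the following bounds for $10^4\sigma_0(nh)$.
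{\small
$$
\begin{array}{c|cccccccccc}
n&1&2&3&4&5&6&7&8&9&10\\
\text{upper}&499&988&1455&1891&2289&2641&2947&3194&3387&3536\\
\text{lower}&497&980&1440&1869&2260&2605&2904&3144&3331&3474\\\hline
n&11&12&13&14&15&16&17&18&19&20\\
\text{lower}&3548&3557&3505&3403&3262&3089&2894&2684&2466&2245\\\hline
n&21&22&23&24&25&26&27&28&29&30\\
\text{lower}&2026&1813&1610&1420&1243&1081&934&802&685&581
\end{array}
$$}%
Let $s(u)$ be the linear interpolant of the lower bounds for $\sigma_0(nh)$, diminished by $h^2/4$. By \eqref{second} we have $\sigma_0\ge s$. On $[0,1/2]$ no diminution is needed, and there $\sigma_0$ exceeds the interpolant of the upper bounds by at most $3h^2/8<0.001$. The function $s$ is convex on $[1.1,1.5]$ and has slope at most $-0.2$ on $[0.8,1.5]$.

\emph{Step 3: the point $u=U$.} We apply Jensen's inequality to the terms $m\ge3$ and obtain
\begin{multline}\label{KU}
\tfrac{27}{37}s(U)+\tfrac{10}{37}\sum_mc_ms\Bigl(U-\frac1m\Bigr)\\
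\ge\tfrac{27}{37}s(1.48)+\tfrac{10}{37}\bigl(s(0.98)+s(1.237)\bigr)>0.1425.
\end{multline}
Note that $2/(5U)=10/37$. Next, \eqref{alt} and the table give $|K(0.3)|<0.01$. On $[0,1/2]$ we have $K'\ge\sigma_0'>0$, and $\sigma_0'\ge1/2$ on $[0,1/3]$. So if we replace $|K(v)|$ in $J(U)$ by $-K(v)$ for $v<0.3$ and by $K(v)$ for $v>0.3$, the error is at most $0.0002$. Integrating by parts, with $\beta(v)=(U-v)^{-1}+\frac25(U-v)^{-2}$, we get
\begin{align*}
J(U)&\le\frac{0.8\,\sigma_0(0.3)}{1.18}-0.4\,\sigma_0(0.48)+\int_{0.3}^{0.48}\sigma_0\beta-\int_0^{0.3}\sigma_0\beta+0.0002\\
&\le0.1791-0.1366+0.0713-0.0428+0.0002=0.0712.
\end{align*}
Here $\sigma_0$ was replaced by its piecewise linear bounds. As $\beta$ is increasing and convex, the integrands are then convex on each cell. We bounded the first integral by the trapezoidal rule and the second by the midpoint rule.

\emph{Step 4: conclusion.} The case $u=0$ is clear. Note that $E(u)\le2\int_{u-1}^\infty\psi\le0.16$ for all $u$.

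If $0<u\le1/2$, then concavity gives $\sigma_0(u-1/m)\ge(u-1/m)_+\sigma_0(u)/u$. As $u^2<\sigma_0(u)\le u$, we deduce from \eqref{Kid} that
$$
K(u)\ge\frac{\sigma_0(u)}u\Bigl(u-\frac25\Bigr)+\frac{2\sigma_0(u)}{5u^2}\int_0^uw_0>-\psi(u)+E(u).
$$
This suffices, because $U-u\ge1$ on the support of $\psi$. Together with $K(0.3)<0.01$, it also shows that $|K|\le\psi$ on $[0,0.3]$. Hence $2J(u)+E(u)\le0.16$ for $u\le1.3$.

If $1/2\le u\le1$, then \eqref{Kid} and the table give $K(u)\ge\frac15\cdot0.22+\frac45\cdot0.157>0.16$. If $1\le u\le1.3$, they give $K(u)\ge0.107+\frac2{5u}\cdot0.308>0.16$.

Finally let $1.3\le u\le U$. By \eqref{Kid}, \eqref{KU} and the bound on the slope of $s$, we have $K(u)\ge0.1425+0.2(U-u)$. On the other hand $2J(u)\le2(1+U-u)J(U)\le0.1424(1+U-u)$, and $E(u)\le(1.4-u)_+^2\le(U-u)/18$. Since $0.1424+1/18<0.2$, the lemma follows.
\end{proof}

\section{Averages over newforms}\label{sec3}

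We prove here two mean value estimates needed for Theorem~\ref{th2}.

Let $\pi$ run over the newforms with trivial character, which may be holomorphic cusp forms, Maass cusp forms or unitary Eisenstein series. We write $\lambda_\pi(n)$, $q_\pi$ and $t_\pi$ for the Hecke eigenvalues, the conductor and the spectral parameter, with $t_\pi=i(k_\pi-1)/2$ in weight $k_\pi$. Put $C_\pi=q_\pi(1+|t_\pi|)^2$. For Maass forms let $\theta_\pi=|\im t_\pi|$; then $\theta_\pi\le\theta$ and $|\lambda_\pi(n)|\le\tau(n)n^\theta$ with $\theta=7/64$, by \cite{KS}. For all cusp forms we have, by \cite{Iw,HL},
\begin{equation}\label{RS}
\sum_{n\le X}|\lambda_\pi(n)|^2\ll X(XC_\pi)^\eps,\qquad L(1,\mathrm{Ad}\,\pi)=C_\pi^{o(1)}.
\end{equation}

We use the Kuznetsov formula \cite[Th.~16.5]{IK} with the orthonormal basis of oldforms of \cite[\S5]{BM}, extended to Eisenstein series in \cite[\S8]{Yo}. Let $\phi\in C^2([0,\infty))$ with $\phi(0)=0$ and $\phi^{(j)}(z)\ll(1+z)^{-3}$ for $j\le2$. Then
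\begin{equation}\label{kuz}
\sum_{q\mid c}\frac{S(m,n;c)}c\,\phi\Bigl(\frac{4\pi\sqrt{mn}}c\Bigr)=\frac1{\nu(q)}\int\sum_{\delta q_\pi\mid q}\hat\phi(t_\pi)\lambda_{\pi,\delta}(m)\lambda_{\pi,\delta}(n)\,d\pi.
\end{equation}
Here $d\pi$ is a positive measure, independent of $q$, which gives mass $C_\pi^{o(1)}$ to each cusp form, and
\begin{gather*}
\hat\phi(t)=\frac{\pi i}{\sinh\pi t}\int_0^\infty\bigl(J_{2it}(z)-J_{-2it}(z)\bigr)\phi(z)\frac{dz}z,\\
\lambda_{\pi,\delta}(n)=\sum_{e\mid(\delta,n)}\xi_{\pi,\delta}(e)\sqrt e\,\lambda_\pi(n/e).
\end{gather*}
The real numbers $\xi_{\pi,\delta}(e)$ do not depend on $q$. They satisfy $\xi_{\pi,1}(1)=1$ and $\xi_{\pi,\delta}(e)\ll\delta^\eps(e/\delta)^{1/2-\theta}$, with $0$ in place of $\theta$ for Eisenstein series. The spectral large sieve \cite[Th.~2]{DI} gives, for $H\ge1$,
\begin{equation}\label{ls}
\int_{q_\pi=q,\ |t_\pi|\le H}\Bigl|\sum_{n\le X}a_n\lambda_\pi(n)\Bigr|^2d\pi\ll(qX)^\eps(qH^2+X)\sum_{n\le X}|a_n|^2.
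\end{equation}

The first estimate is a standard density bound.

\begin{lemma}\label{lmdens}
Let $(n,q)=1$ and $Y,H\ge1$. Summing over Maass cusp forms, we have
$$
\sum_{q_\pi\mid q,\ |t_\pi|\le H}Y^{2\theta_\pi}\lambda_\pi(n)^2\ll H^5(qnY)^\eps\bigl(q+\sqrt{nY}\bigr).
$$
\end{lemma}

\begin{proof}
Apply the Kuznetsov formula in the form \cite[Th.~16.3]{IK}, with $m=n$ and
$$
h(t)=\bigl(1+(Y^{it}+Y^{-it})^2\bigr)(1+t^2)^{-2}.
$$
This is positive on the spectrum, and $h(t_\pi)\gg H^{-4}Y^{2\theta_\pi}$ for the forms in question. The diagonal term is $O(1)$. In the transform $\int J_{2it}(z)h(t)t\,dt/\cosh\pi t$ we move the contour to $\re(2it)=\frac12+\eps$, where $J_{2it}(z)\ll z^{1/2+\eps}e^{\pi|t|}$. The transform is thus $O((Yz)^{1/2+\eps})$. By Weil's bound the Kloosterman sums contribute $O((nY)^{1/2+2\eps}/q)$, and we conclude on multiplying by $\nu(q)$.
\end{proof}

\begin{lemma}\label{lmsix}
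There is an absolute constant $B$ such that, for $D,H\ge1$, $\frac12\le\sigma\le\frac34$ and $|t|\le H$, summing over cusp forms,
$$
\sum_{q_\pi\le D,\ |t_\pi|\le H}|L(\sigma+it,\pi)|^6\ll D^{2+\eps}H^B.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to Dirichlet polynomials.} For $X\ge1/2$ and smooth $V$ supported in $[1,2]$, put
$$
a_n={\bf 1}_{(n,6)=1}\tau_3(n)V(n/X),\qquad A_V(\pi,\delta)=\sum_na_n\lambda_{\pi,\delta}(n),
$$
and let $\|V\|$ be the $C^{10}$ norm. The Euler factor of $\sum\tau_3(n)\lambda_\pi(n)n^{-s}$ at $p$ is that of $L(s,\pi)^3$, multiplied by $1-3p^{-2s}+\lambda_\pi(p)p^{-3s}$ if $p\nmid q_\pi$. For $p\ge5$ we have $3p^{-1}+2p^{\theta-3/2}<1$. Hence
$$
L(s,\pi)^3=\sum_d\frac{g_\pi(d)}{d^s}\sum_{(n,6)=1}\frac{\tau_3(n)\lambda_\pi(n)}{n^s},\qquad\sum_d\frac{\sup_\pi|g_\pi(d)|}{d^{1/2+\eps}}<\infty.
$$
Suppose that $L(s,\pi)$ is entire, $q_\pi\le D$ and $|t_\pi|\le H$. Apply the approximate functional equation \cite[Th.~5.3]{IK} to $L(s,\pi)^3$, followed by a dyadic partition, Mellin inversion and Cauchy's inequality. This bounds $|L(\sigma+it,\pi)|^6$ by $(DH)^\eps$ times an average, independent of $\pi$, of quantities $1+X^{-1}|A_V(\pi,1)|^2$ in which
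$$
X\ll(DH^2)^{3/2+\eps},\qquad V\ll1,\qquad\|V\|\ll D^\eps H^{O(1)}.
$$
In particular \eqref{ls} gives, for such $\pi$,
\begin{equation}\label{crude6}
\int_{q_\pi=q,\ |t_\pi|\le H}|L(\sigma+it,\pi)|^6\,d\pi\ll(qH^2)^{3/2+\eps}.
\end{equation}
To prove the lemma it is enough to show, for real $V$ with $\|V\|\le1$, that
\begin{equation}\label{goal6}
\sum_{D/2<q_\pi\le D,\ |t_\pi|\le H}A_V(\pi,1)^2\ll XD^{2+\eps}H^{O(1)}.
\end{equation}
For $X\le D$ this follows from \eqref{ls}, so we assume that $X>D$.

\emph{Step 2: a weak bound.} We claim that for all $R\ge1$ and all $V$,
\begin{equation}\label{weak}
\int\sum_{\delta C_\pi\le R}|A_V(\pi,\delta)|^2\,d\pi\ll(RX)^\eps X(R^{5/2}+X)\|V\|^2.
\end{equation}
Unless $\pi$ is an Eisenstein series of level one, $L(s,\pi)$ is entire. For $(e,6)=1$, the series $\sum_{(n,6)=1}\tau_3(en)\lambda_\pi(n)n^{-s}$ equals $L(s,\pi)^3$ times an Euler product which is $O(e^\eps)$ for $\re s\ge\frac12+\eps$. By Mellin inversion,
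$$
A_V(\pi,\delta)\ll(\delta X)^\eps X^{1/2}\|V\|\int_\R\frac{|L(\frac12+\eps+it,\pi)|^3}{(1+|t|)^{10}}\,dt.
$$
We apply \eqref{crude6} for each $q\le R/\delta$ and sum over $\delta$, which gives the term $R^{5/2}$. For Eisenstein series of level one, the bound for $\xi_{\pi,\delta}$ and \eqref{ls} show that each $\delta\le R$ contributes at most $(RX)^\eps\|V\|^2$ times
$$
\sum_{e\mid\delta}\frac{e^2}\delta\Bigl(\frac R\delta+\frac Xe\Bigr)\frac Xe\le\frac{\tau(\delta)}\delta X(R+X).
$$
This proves \eqref{weak}.

\emph{Step 3: a test function.} Adapting a choice made in \cite{BHM}, let
$$
\phi(z)=z^{-3}J_{11}(z)-J_9(z)-J_{13}(z),\qquad\phi_s(z)=z^s\phi(z).
$$
For odd $j$ and $1-j<\re s<1$, the Weber--Schafheitlin integral shows that the transform of $z^sJ_j(z)$ at $t=t_\pi$ is
$$
2^s\,\Gamma(1-s)\cos\frac{\pi(j+s)}2\,\prod_\pm\frac{\Gamma(\frac{j+s}2\pm it)}{\Gamma(1+\frac{j-s}2\pm it)},
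$$
the singularities in $s$ being removable. By the reflection formula and Stirling's formula,
\begin{equation}\label{trans}
\hat\phi_s(t_\pi)\ll(1+|s|)^{O(1)}(1+|t_\pi|)^{2\re s-2}\qquad(-3\le\re s\le1-\eps).
\end{equation}
The transform of $z^{-3}J_{11}$ is $\frac34\prod_{j=4}^7(t^2+j^2)^{-1}$, which is positive on the spectrum except in weights $10$ and $14$. The transform of $-J_9-J_{13}$ equals $\pi/9$ and $\pi/13$ in these two weights, and vanishes elsewhere. So $\hat\phi(t_\pi)\asymp(1+|t_\pi|)^{-8}$ for every $\pi$. By Petersson's formula in these two weights, \eqref{kuz} holds for $\phi$ with an extra term $O({\bf 1}_{m=n})$. It holds as stated for $\phi_s$ when $\re s=-3$.

\emph{Step 4: switching the level.} Fix a smooth $w\ge0$ of compact support in $(0,\infty)$, equal to $1$ on $[\frac12,1]$, with Mellin transform $\tilde w$. Consider
$$
\Sigma=\sum_qw\Bigl(\frac qD\Bigr)\sum_{m,n}a_ma_n\sum_{q\mid c}\frac{S(m,n;c)}c\,\phi\Bigl(\frac{4\pi\sqrt{mn}}c\Bigr).
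$$
The series
$$
Z_d(s)=\sum_{q\equiv0\ (\mathrm{mod}\ d)}\frac{q^{-s}}{\nu(q)}=\frac{\zeta(1+s)}{d^s\nu(d)}\prod_{p\nmid d}\Bigl(1-\frac{p^{-1-s}}{p+1}\Bigr)
$$
continues to $\re s>-1$ with a simple pole at $0$. Applying \eqref{kuz} at level $q$, we find that $\Sigma$ equals, up to $O(DX^{1+\eps})$,
\begin{equation}\label{first}
\int\sum_\delta\hat\phi(t_\pi)A_V(\pi,\delta)^2\int_{(3)}\tilde w(s)D^sZ_{\delta q_\pi}(s)\frac{ds}{2\pi i}\,d\pi,
\end{equation}
where every pair $(\pi,\delta)$ makes a non-negative contribution. Alternatively, write $c=qr$, apply Mellin inversion to $w(c/rD)$, and use \eqref{kuz} at level $r$. With $R=X/D$ and $V_s(u)=u^{-s/2}V(u)$, this shows that $\Sigma$ equals
\begin{equation}\label{secondexp}
\int\sum_\delta\int_{(-3)}\hat\phi_s(t_\pi)A_{V_s}(\pi,\delta)^2\,\tilde w(s)(4\pi R)^{-s}Z_{\delta q_\pi}(-s)\frac{ds}{2\pi i}\,d\pi.
\end{equation}

For the pairs with $\delta C_\pi\le R$, move the contour to $\re s=-1+\eps$ in \eqref{first} and to $\re s=1-\eps$ in \eqref{secondexp}. The pole at $s=0$ makes the same contribution to both expressions, so it cancels when we compare them. On the new lines, by \eqref{trans}, the squares carry weights $O(D^{-1+\eps})$ and $O(R^{-1+\eps})$ respectively, with rapid decay in $s$. The pairs with $\delta C_\pi>R$ carry the weight $O(R^3(\delta C_\pi)^{-4})$ in \eqref{secondexp}. We bound all these terms by \eqref{weak}, and conclude that the pairs with $\delta C_\pi>R$ contribute to \eqref{first} at most
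$$
\ll X^{1+\eps}\bigl(D+(D^{-1}+R^{-1})(R^{5/2}+X)\bigr)\ll XD^{1+\eps}H^{O(1)},
$$
since $R\ll D^{1/2+\eps}H^{4}$. Each form in \eqref{goal6} has weight $\gg D^{-1-\eps}H^{-9}$ in \eqref{first}, so those with $C_\pi>R$ satisfy the required bound. The others are covered directly by \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}

The plan is to express $S_V(x)^2$ as the correlation of $f$ with a bounded automorphic function $\Phi$, and then to bound the norm of $\Phi$ after applying an amplifier.

\subsection{Preliminaries}

Let $G=SL_2(\R)$ and
$$
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\bar n(\xi)=\begin{pmatrix}1&0\\\xi&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
$$
A function $F$ on $G$ has \emph{level} $q$ if it is left invariant under $\Gamma_0(q)$. We write $\int F$ and $\|F\|$ for its mean and $L^2$ norm for the invariant probability measure; they do not depend on the choice of $q$. Put $F^{[\ell]}(g)=F(a(\ell)g)$. Let $T_\ell$ be the normalized Hecke operator, and define $R_\ell$ by the equivalent formulas
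\begin{equation}\label{TR}
R_\ell=\frac{\sqrt\ell}{\nu(\ell)}\sum_{d^2\mid\ell}\frac{\mu(d)}dT_{\ell/d^2},\qquad T_\ell=\frac1{\sqrt\ell}\sum_{d^2\mid\ell}\nu(\ell/d^2)R_{\ell/d^2}.
\end{equation}
Thus $R_\ell$ is the average over the double coset of $a(\ell)$. If $F$ and $F'$ have level coprime to $\ell$, then
\begin{equation}\label{avg}
\int F^{[\ell]}F'=\int(R_\ell F)F'=\int F\,R_\ell F'.
\end{equation}

For a cuspidal $\pi$, let $\mathcal V_\pi$ be the space of its smooth vectors of level $q_\pi$. We use the following facts on the Kirillov model, for which see \cite[\S2.1]{BH} and \cite{MV}. Each $\varphi\in\mathcal V_\pi$ has an expansion
$$
\varphi(n(x)a(y)g)=\sum_{n\ne0}\frac{\lambda_\pi(|n|)}{\sqrt{|n|}}W_\varphi(ny,g)e(nx).
$$
The norm of $W_\varphi(\cdot,g)$ in $L^2(\R^\times,dy/|y|)$ is independent of $g$, and by \eqref{RS} it equals $C_\pi^{o(1)}\|\varphi\|$. Any function in $C_c^\infty(\R^\times)$ occurs as $W_\varphi(\cdot,1)$. The generator of $\bar n(\xi)$ acts on $W_\varphi(\cdot,1)$ by $\pm(2\pi iy)^{-1}(y^2\partial_y^2+\frac14+t_\pi^2)$.

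We also need the decay of matrix coefficients (\cite{CHH}, \cite[Th.~2.1]{Sh}, \cite[\S9.1]{Ve}). Consider a unitary representation of $G$ whose constituents are all tempered, or complementary series of parameter at most $\theta_0\le\theta$. Then for $Y\ge1$,
\begin{equation}\label{decay}
\langle a(Y)v,v'\rangle\ll Y^{-1/2+\theta_0+\eps}\mathcal S(v)\mathcal S(v'),
\end{equation}
where $\mathcal S(v)=\|v\|+\|\partial v\|$ and $\partial$ generates $SO(2)$.

\subsection{Theta series}

For a real even Schwartz function $\phi$ on $\R^2$, put $\phi_r(v)=r\phi(rv)$ and
$$
\Theta_\phi(g)=\sum_{v\in\Z^2\setminus\{0\}}\phi(vg)-\int_{\R^2}\phi.
$$
This function has level one and is orthogonal to cusp forms. Counting the sublattices that contain a given vector gives
\begin{equation}\label{heckeTheta}
T_n\Theta_\phi=\sum_{de=n}\Theta_{\phi_{\sqrt{d/e}}}.
\end{equation}
A right derivative of $\Theta_{\phi_r}$ has the same form, with the same $r$ and a new $\phi$ independent of $r$. In the next two lemmas, implied constants depend on the Schwartz functions but not on the dilations.

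\begin{lemma}\label{lmtheta}
Let $P\ge2$, $1\le r\le P$ and $\ell\le P^4$. Put $\Psi=\Theta_{\phi_r}-\Theta_{\phi_P}$, $\Psi'=\Theta_{\psi_r}-\Theta_{\psi_P}$ and $F=\Psi^{[\ell]}\Psi'$. Then $\Psi$ and $\Psi'$ are bounded, and
$$
\int F\ll P^\eps\ell^{-1/2},\qquad\|F\|^2\ll P^{2+\eps}\ell^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $1/\eta$ be the length of a shortest non-zero vector of $\Z^2g$, and $u$ the unit vector in its direction. Thus $\eta^2$ is the height of $g$ in the standard fundamental domain. Let $\rho\ge1$. If $\eta\le\rho$, then $\Theta_{\phi_\rho}\ll\rho(\eta/\rho)^3+1/\rho\ll\eta$. If $\eta>\rho$, then the lattice points on $\R u$ give a Riemann sum, and the others lie on parallel lines a distance $\eta$ apart. In that case
$$
\Theta_{\phi_\rho}(g)=\eta\int_\R\phi(tu)\,dt+O(\rho).
$$
It follows that $\Psi,\Psi'\ll\min(\eta,P)$, and that $\Theta_{\phi_\rho}\ll\eta$. The last bound holds for $\rho<1$ too, since Poisson summation replaces $\rho$ by $1/\rho$ and $\phi$ by its symplectic Fourier transform. By \eqref{heckeTheta} we get $R_\ell\Psi\ll\ell^{-1/2+\eps}\eta$. The first estimate now follows from \eqref{avg} and $\int\eta\min(\eta,P)\ll\log P$.

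For the second, let $\mathcal E(g)$ be the sum of $\min(|vg|^{-2},P^2)$ over the primitive $v\in\Z^2$ with $|vg|\le2$. There are $O(1)$ such vectors, so $\mathcal E\asymp\min(\eta,P)^2$. Hence $\int\mathcal E\ll\log P$ and $\|\mathcal E\|^2\ll P^2$. Being an incomplete Eisenstein series, $\mathcal E$ is orthogonal to cusp forms. Therefore
$$
\|F\|^2\ll\int\mathcal E\,R_\ell\mathcal E\ll(\log P)^2+\ell^{-1/2+\eps}P^2.\qedhere
$$
\end{proof}

For $\kappa\in G$ put $\tilde\psi_\kappa(u,v)=\int_\R\psi((u,t)\kappa)e(vt)\,dt$. With $B$ as in Lemma~\ref{lmsix}, which we may take large, put
$$
\mathcal L_\pi(\sigma)=\int_\R|L(\tfrac12+\sigma+it,\pi)|\,(1+|t|)^{-B-2}\,dt.
$$

\begin{lemma}\label{lmunf}
Let $\pi$ be cuspidal, $q=q_\pi$, $\varphi\in\mathcal V_\pi$ and $r_1,r_2>0$. Put
$$
I=\int\varphi\,\Theta_{\phi_{r_1}}^{[q]}\Theta_{\psi_{r_2}},\qquad x_1=\frac{\sqrt q}{r_1r_2},\qquad x_2=\frac{\sqrt q\,r_2}{r_1}.
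$$

\emph{(1)} For an absolute constant $c_0>0$,
$$
I=\frac{c_0\sqrt q}{\nu(q)}\sum_{m,n\ne0}\frac{\lambda_\pi(|m|)\lambda_\pi(|n|)}{\sqrt{|mn|}}\,\mathcal W\Bigl(\frac m{x_1},\frac n{x_2}\Bigr),
$$
where
$$
\mathcal W(u,v)=\int\!\!\int_0^\infty W_\varphi\Bigl(\frac{uv}{z^2},\kappa\Bigr)\tilde\psi_\kappa\Bigl(\frac uz,\frac vz\Bigr)\phi((0,z)\kappa)\,dz\,d\kappa.
$$
Here $\kappa$ may run either over $SO(2)$, with total mass $\pi$, or over the matrices $\bar n(\xi)$, with measure $d\xi$.

\emph{(2)} For fixed $\sigma_1,\sigma_2>0$,
$$
I\ll C_\pi^\eps q^{-1/2}\|\varphi\|\,x_1^{\sigma_1}x_2^{\sigma_2}\mathcal L_\pi(\sigma_1)\mathcal L_\pi(\sigma_2).
$$
\end{lemma}

\begin{proof}
(1) Take first $r_1=r_2=1$. The constant in the definition of $\Theta_\phi$ contributes nothing, because $\int\varphi\,\Theta_\psi=0$. What remains of $\Theta_\phi^{[q]}(g)$ is the sum of $\phi((c,d)g/\sqrt q)$ over $(c,d)\ne0$ with $q\mid c$. If $e\mid q$ and $e>1$, the subsum with $e\mid d$ has level $q/e$, so its product with $\Theta_\psi$ is orthogonal to $\varphi$. By M\"obius inversion we may therefore impose $(d,q)=1$. The remaining vectors are the multiples of bottom rows of $\Gamma_0(q)$ by integers coprime to $q$. Unfolding, $\nu(q)I$ is a constant multiple of
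$$
\sum_{\substack{d\ge1\\(d,q)=1}}\int\!\!\int_0^\infty\!\!\int_0^1(\varphi\,\Theta_\psi)(n(x)a(y)\kappa)\,\phi\Bigl(\Bigl(0,\frac d{\sqrt{qy}}\Bigr)\kappa\Bigr)dx\,\frac{dy}{y^2}\,d\kappa,
$$
since both choices for $\kappa$ give the same Haar measure on $G/\{\pm1\}$. By Poisson summation, up to an additive constant,
$$
\Theta_\psi(n(x)a(y)\kappa)=\sqrt y\sum_{b,b'\in\Z}\tilde\psi_\kappa(b\sqrt y,b'\sqrt y)e(-bb'x).
$$
We integrate over $x$ and put $z=d/\sqrt y$, $m=bd$, $n=b'd$. The Hecke relation
$$
\sum_{d\mid(m,n),\ (d,q)=1}\lambda_\pi(|mn|/d^2)=\lambda_\pi(|m|)\lambda_\pi(|n|)
$$
and a rescaling of $z$ give the formula. The general case follows, because replacing $\psi$ by $\psi_r$ replaces $\tilde\psi_\kappa(u,v)$ by $\tilde\psi_\kappa(ru,v/r)$.

(2) The Mellin transform of $\mathcal W$ against $|u|^{s_1}|v|^{s_2}$ is the integral over $\kappa\in SO(2)$ of
$$
\int_0^\infty\phi((0,z)\kappa)z^{s_1+s_2}dz\cdot\int_{\R^\times}W_\varphi(y,\kappa)\Bigl(\int_{\R^\times}\tilde\psi_\kappa\Bigl(u,\frac yu\Bigr)|u|^{s_1}\Bigl|\frac yu\Bigr|^{s_2}\frac{du}{|u|}\Bigr)\frac{dy}{|y|}.
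$$
Let $\re s_i=\sigma_i$. The integral over $z$ is $\ll_A(1+|s_1+s_2|)^{-A}$. By partial integration, the integral over $u$ is $\ll_A(1+|s_1-s_2|)^{-A}\min(|y|,1/|y|)^c$ for some $c>0$. By Cauchy's inequality in $y$, the Mellin transform is $\ll_AC_\pi^\eps\|\varphi\|(1+|s_1|+|s_2|)^{-A}$. Mellin inversion in (1) now gives the bound.
\end{proof}

\subsection{The period}

We may assume that $Q$ is large and $V$ is real. Fix a small $\eps>0$, and write $A\prec A'$ for $A\ll Q^{O(\eps)}A'$. Put
$$
Y=k^2Q^\eps,\qquad P=(NY)^{1/8}.
$$
Let $P^3\le x\le P^4$ and $r=P^4/x$, so that $1\le r\le P$.

Let $\rho$ be an even smooth function, positive for $1<|v|<2$ and zero elsewhere. Let $\omega$ be a real even Schwartz function whose Fourier transform equals $1$ near $0$. We define $\phi$ and $\psi$ by
$$
\phi(u,v)=\omega(u)\rho(v),\qquad\tilde\psi_1(u,v)=V(|u|)V(|v|),
$$
and we set
$$
\Psi_1=\Theta_{\phi_r}-\Theta_{\phi_P},\qquad\Psi_2=\Theta_\psi-\Theta_{\psi_P},\qquad\Phi(g)=\Psi_1^{[N]}(ga(Y))\,\Psi_2(g).
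$$
Then $\Phi$ is real, bounded and of level $N$. Choose $\varphi\in\mathcal V_f$ so that $W_\varphi(\cdot,1)$ is a fixed function in $C_c^\infty(0,\infty)$, equal to $\sqrt y$ on $[1,4]$. Thus $\|\varphi\|\prec1$.

\begin{lemma}\label{lmlower}
We have
$$
\frac1x\int_1^2S_V(xz)^2\rho(z)\,dz\prec P^4\Bigl|\int\varphi\,\Phi\Bigr|+P^3.
$$
\end{lemma}

\begin{lemma}\label{lmupper}
We have
$$
\sum_{p_1,\dots,p_4\in\mathcal P}\Bigl|\int\Phi\,T_{p_1}T_{p_2}T_{p_3}T_{p_4}\Phi\Bigr|\prec\frac{P^3}r.
$$
\end{lemma}

Granting these lemmas, let $\mathcal A=\sum_{p\in\mathcal P}\operatorname{sgn}(\lambda_f(p))T_p$. This operator is symmetric, and it multiplies $\varphi$ by the sum in \eqref{hyp}. So
$$
P^2\Bigl|\int\varphi\,\Phi\Bigr|\prec\Bigl|\int\varphi\,\mathcal A^2\Phi\Bigr|\prec\|\mathcal A^2\Phi\|\prec(P^3/r)^{1/2}.
$$
Since $r=P^4/x$ and $x\ge P^3$, we obtain
$$
\int_1^2S_V(xz)^2\rho(z)\,dz\prec(xP)^{3/2}.
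$$
The same holds for $uV'(u)$ in place of $V$, and $z\partial_zS_V(xz)=-S_{uV'}(xz)$. Sobolev's inequality on $[\frac54,\frac74]$ then gives $S_V(\frac32x)\prec(xP)^{3/4}$. This proves Theorem~\ref{th2} for $x\ge\frac32P^3$, and for smaller $x$ it follows from Deligne's bound.

\begin{proof}[Proof of Lemma~\ref{lmlower}]
Expand $\int\varphi\,\Phi$ into four terms. To each we apply Lemma~\ref{lmunf}(1), with $\kappa=\bar n(\xi)$ and with $v\mapsto\phi(va(Y))$ in place of $\phi$. After a rescaling of $z$,
\begin{multline*}
\mathcal W(\sqrt Yu,\sqrt Yv)\\=\sqrt Y\int_1^2\!\!\int_\R W_\varphi\Bigl(\frac{uv}{z^2},\bar n(\xi)\Bigr)\tilde\psi_{\bar n(\xi)}\Bigl(\frac uz,\frac vz\Bigr)\omega(zY\xi)\rho(z)\,d\xi\,dz.
\end{multline*}
We expand the product of the first two factors by Taylor's formula at $\xi=0$, to order $j$. As $\int\omega=1$ and the higher moments of $\omega$ vanish, only the constant term and the remainder survive. For every $\xi$, the function $\partial_\xi^iW_\varphi(\cdot,\bar n(\xi))$ has $L^2$ norm $O_i(k^{2i})$. Also $\partial_\xi^i\tilde\psi_{\bar n(\xi)}(u,v)\ll_i(1+|\xi|)^{O_i(1)}(1+|u|+|v|)^{-3}$. By Cauchy's inequality in $z$, the remainder therefore contributes
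$$
\ll_jY^{-1/2}(k^2/Y)^j(1+|u|+|v|)^{-3}.
$$
For large $j$ this is negligible, even after summation over $m$ and $n$. The constant term vanishes for $uv<0$, and for $uv>0$ it equals
$$
\sqrt{uv/Y}\int_1^2V(|u|/z)V(|v|/z)\rho(z)z^{-2}\,dz.
$$
Hence, up to $O(Q^{-10})$, the period $\int\varphi\,\Phi$ equals
$$
\frac{2c_0N}{\nu(N)P^4}\Bigl(\mathcal I(x,x)-\mathcal I(x/P,xP)-\mathcal I(P^3,P^3)+\mathcal I(P^2,P^4)\Bigr),
$$
where
$$
\mathcal I(x_1,x_2)=\frac1{\sqrt{x_1x_2}}\int_1^2S_V(x_1z)S_V(x_2z)\rho(z)\frac{dz}{z^2}.
$$
Deligne's bound, and the convexity bound on the line $\re s=0$, give $S_V(X)\prec\min(X,Q^{1/2})$. So each of the last three terms $\mathcal I$ is $\prec P^3$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmupper}]
Let $\ell\le P^4$ be coprime to $N$, and put $F_i=\Psi_i^{[\ell]}\Psi_i$, which has level $\ell$. Two applications of \eqref{avg} give
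\begin{equation}\label{recip}
\int\Phi\,R_\ell\Phi=\int\Phi^{[\ell]}\Phi=\int(R_NF_1)(ga(Y))\,F_2(g).
\end{equation}
We decompose the right-hand side spectrally in $L^2(\Gamma_0(\ell)\backslash G)$. By Lemma~\ref{lmtheta}, the constant function contributes $\prec\ell^{-1}$, and $\mathcal S(F_1)\mathcal S(F_2)\prec P^2\ell^{-1/2}$. Recall that $NY=P^8$. By \eqref{TR} and \eqref{decay}, the Eisenstein series and the holomorphic forms contribute $\prec P^{-2}\ell^{-1/2}$, and the Maass cusp forms contribute $\prec P^{8\theta-2}\ell^{-1/2}$. As $8\theta<1$, \eqref{TR} gives
$$
\int\Phi\,T_\ell\Phi\prec\ell^{-1/2}+P^{-1}.
$$
This is enough when the $p_i$ are not distinct. Indeed, the $O(P^3)$ quadruples with exactly three distinct entries give $\prec P^{-1}$ each, because $T_p^2T_{p'}T_{p''}=T_{p^2p'p''}+T_{p'p''}$. The $O(P^2)$ quadruples with fewer distinct entries give $\prec1$ each.

From now on $\ell$ is a product of four distinct primes of $\mathcal P$, so that $P^4\prec\ell\le P^4$. The constant, Eisenstein and holomorphic parts of $\int\Phi\,T_\ell\Phi$ are $\prec P^{-2}$, and so contribute $\prec P^2\le P^3/r$ in total. It remains to treat the Maass cusp forms. Lemma~\ref{lmtheta} applies to all right derivatives of $F_i$. By repeated use of the Casimir operator we may therefore discard the forms with $|t_\pi|>Q^\eps$.

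Let $\pi$ be one of the remaining forms, with conductor $q\mid\ell$, and let $F_{i,\pi}$ be the $\pi$-component of $F_i$. The smooth vectors of the $\pi$-isotypic space are spanned by the $\chi^{[e]}$, with $\chi\in\mathcal V_\pi$ and $e\mid\ell/q$. These at most $16$ copies of $\mathcal V_\pi$ are almost orthogonal, by \eqref{avg} and because $\sqrt p\,\lambda_\pi(p)/(p+1)=o(1)$ for $p\in\mathcal P$. So $\|F_{i,\pi}\|\ll\sup|\int F_i\chi^{[e]}|$, the supremum being over $e$ and unit vectors $\chi$. Writing $\ell=qee'$ and using \eqref{avg} twice, we have
$$
\int F_i\,\chi^{[e]}=\int\chi\,(R_{e'}\Psi_i)^{[q]}\,R_e\Psi_i.
$$
By \eqref{heckeTheta}, this is a combination of $O(1)$ integrals of the kind in Lemma~\ref{lmunf}, with coefficients $O((ee')^{-1/2})$ and with $x_1,x_2\le Q^{O(1)}$. For $i=2$ we take $\sigma_1=\sigma_2=\eps$. For $i=1$ we have $r_1\ge r/\sqrt{e'}$ and $r_2\ge r/\sqrt e$, whence $x_1\le\sqrt\ell/r^2\le(P/r)^2$. In this case we take $\sigma_1=\frac12+\eps$ and $\sigma_2=\eps$, noting that $\mathcal L_\pi(\frac12+\eps)\prec1$ by \eqref{RS}. The same argument applies to $\partial F_i$. With $\mathcal L_\pi=\mathcal L_\pi(\eps)$, we obtain
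$$
\mathcal S(F_{1,\pi})\prec\ell^{-1/2}\frac Pr\,\mathcal L_\pi,\qquad\mathcal S(F_{2,\pi})\prec\ell^{-1/2}\mathcal L_\pi^2.
$$

Put $M_\pi=Y^{\theta_\pi}\sum_{d^2\mid N}|\lambda_\pi(N/d^2)|$. By \eqref{TR} and \eqref{decay}, the form $\pi$ contributes $\prec P^{-4}M_\pi\mathcal S(F_{1,\pi})\mathcal S(F_{2,\pi})$ to \eqref{recip}. So the Maass forms contribute to the sum in the lemma
\begin{equation}\label{last}
\prec\frac1{P^5r}\sum_\ell\ \sum_{q_\pi\mid\ell,\ |t_\pi|\le Q^\eps}M_\pi\mathcal L_\pi^3.
\end{equation}
Over the same ranges, Lemma~\ref{lmdens} gives
$$
\sum_\ell\sum_\pi M_\pi^2\prec\sum_\ell\bigl(\ell+\sqrt{NY}\bigr)\prec P^8,
$$
while H\"older's inequality and Lemma~\ref{lmsix} give
$$
\sum_\ell\sum_\pi\mathcal L_\pi^6\le\sum_{q_\pi\le P^4,\ |t_\pi|\le Q^\eps}\frac{P^4}{q_\pi}\,\mathcal L_\pi^6\prec P^8.
$$
By Cauchy's inequality, \eqref{last} is $\prec P^3/r$. This proves the lemma, and with it Theorems~\ref{th2} and~\ref{th1}.
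\end{proof}

\end{document}
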